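\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The analytic and Cauchy capacities]{A short proof of Younsi's theorem on the analytic and Cauchy capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Younsi showed that the analytic and Cauchy capacities of a compact plane set agree if the set can be approximated from within, without change of connectivity, by sets of finite Painlev\'e length. We give a short proof that uses only the Riemann mapping theorem, normal families and the Cauchy integral. We also deduce his examples of Ahlfors functions that are not Cauchy transforms from a single construction, in which the complement is connected.
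\end{abstract}

\maketitle

\section{Introduction}

Given a compact set $E\subseteq\C$, write $\Omega$ for the component of $\C_\infty\setminus E$ that contains $\infty$, where $\C_\infty$ is the Riemann sphere. For $f$ holomorphic near $\infty$, put $f'(\infty):=\lim_{z\to\infty}z(f(z)-f(\infty))$. The number
$$\gamma(E):=\sup\{|f'(\infty)| : f\in H^\infty(\Omega),\ |f|\leq 1\}$$
is the \textit{analytic capacity} of $E$. It goes back to the work of Ahlfors \cite{AHL} on removable singularities, and through Vitushkin \cite{VIT} it became central to rational approximation. When $\gamma(E)>0$, exactly one competitor satisfies $f'(\infty)=\gamma(E)$; this is the \textit{Ahlfors function}. A general reference is \cite{GAR}.

A natural supply of competitors comes from the \textit{Cauchy transforms}
$$\mathcal{C}_\mu(z):=\int\frac{d\mu(\xi)}{\xi-z}$$
of complex Borel measures $\mu$ on $E$, for which $\mathcal{C}_\mu'(\infty)=-\mu(E)$. Allowing only these leads to the \textit{Cauchy capacity}
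$$\gamma_c(E):=\sup\{|\mu(E)| : \supp\mu\subseteq E,\ |\mathcal{C}_\mu|\leq 1 \text{ on } \C_\infty\setminus E\}.$$
Both capacities increase with the set, and $\gamma_c\leq\gamma$. A deep theorem of Tolsa \cite{TOL} gives $\gamma\leq C\gamma_c$ with an absolute constant $C$. The following question of Murai \cite{MUR} is, as far as we know, still open.

\begin{question}
Does every compact set $E\subseteq\C$ satisfy $\gamma(E)=\gamma_c(E)$?
\end{question}

The classical positive result concerns sets of \textit{finite Painlev\'e length}. These are the compact sets $A$ for which there is an $l<\infty$ with the following property: in every neighborhood of $A$, finitely many disjoint analytic Jordan curves of total length less than $l$ form a cycle that misses $A$ and winds once around each of its points.

\begin{theorem}[Havinson \cite{HAV}]
\label{thmHav}
A compact set $A$ of finite Painlev\'e length satisfies $\gamma(A)=\gamma_c(A)$.
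\end{theorem}

Younsi extended this to certain sets of infinite length. Call a domain \textit{nondegenerate $m$-connected} if its complement in $\C_\infty$ has exactly $m$ components, none of which is a point.

\begin{theorem}[{Younsi \cite[Theorem 1.4]{YOU}}]
\label{thmMain}
Let $E_1,E_2,\dots$ be compact subsets of a compact set $E\subseteq\C$, and let $\Omega_k$ and $\Omega$ be the components of $\C_\infty\setminus E_k$ and $\C_\infty\setminus E$ containing $\infty$. Assume that
\begin{enumerate}[\rm(i)]
\item the Painlev\'e length of each $E_k$ is finite;
\item for some $m$, the domains $\Omega,\Omega_1,\Omega_2,\dots$ are all nondegenerate $m$-connected;
\item $\Omega_k\to\Omega$ in the sense of Carath\'eodory.
\end{enumerate}
Then $\gamma(E)=\gamma_c(E)$.
\end{theorem}

The difficulty is to show that $\gamma(E_k)\to\gamma(E)$. In \cite{YOU} this is deduced from a convergence theorem for Ahlfors functions, valid also without the inclusions $E_k\subseteq E$; see also \cite[Section 7]{FOR}. That argument passes to circle domains. It needs existence and uniqueness in Koebe's circle domain theorem, the kernel theorem for multiply connected domains, a convergence lemma for Koebe maps, and Ahlfors' theorem that the extremal function is proper, so that it can be reflected across the circles.

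Two recent preprints offer another route. Zhong \cite[Theorems A and B]{ZHO} proves that $\gamma(A\cup C_1)-\gamma(A\cup C_0)\leq\gamma(C_1)-\gamma(C_0)$ for compact $A$ and continua $C_0\subseteq C_1$, which reduces the convergence of the capacities to the case $m=1$. Sarkar \cite{SAR} proves that $\gamma$ is strongly subadditive, which contains this inequality. These results go much further than what is needed here. The first rests on Garabedian duality, Fredholm determinants and a variational formula, and the second on theta functions on the Schottky double.

The purpose of this note is to prove Theorem \ref{thmMain} with none of these tools, and without using extremal functions at all. We do not look for a conformal model of the whole domain. Instead we move an arbitrary competitor $f$ for $E$ by a \emph{different} Riemann map near each component. The $m$ functions so obtained are bounded by one, and they nearly agree with $f$ away from $E$. They can therefore be glued to $f$, at a cost that tends to zero, to give a competitor for $E_k$.

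The ingredients are classical. Lemma \ref{lemRiemann} is a form of Carath\'eodory's kernel theorem for simply connected domains \cite{CAR}, and we prove it by the usual normal families argument. Gluing with cutoff functions and a Cauchy transform is the standard solution of the Cousin problem \cite[Chapter 1]{HOR}, and also underlies Vitushkin's localization method \cite{VIT}. Nearly isometric maps between spaces of holomorphic functions on neighboring domains were studied by Rochberg \cite{ROC}. The final passage from $\gamma(E_k)\to\gamma(E)$ to Theorem \ref{thmMain} is the one in \cite{YOU}.

Samokhin \cite{SAM} found a continuum whose Ahlfors function is not a Cauchy transform. Younsi \cite[Theorems 1.7 and 1.8]{YOU} showed that this can happen even when $\gamma=\gamma_c$, with one construction for a continuum with connected complement and another for $m$ components. Both statements follow from Theorem \ref{thmMain} in the following form, which also provides the disconnected examples with connected complement sought in \cite[Section 5]{YOU}.

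\begin{theorem}
\label{thmEx}
For each $m\geq1$, some compact set $E$ with connected complement and exactly $m$ components, all nondegenerate, satisfies $\gamma(E)=\gamma_c(E)$ although its Ahlfors function is not of the form $\mathcal{C}_\mu$ with $\mu$ a complex Borel measure on $E$.
\end{theorem}

Section \ref{secConv} establishes the convergence of the capacities, and Section \ref{secMain} completes the proof of Theorem \ref{thmMain}. The examples occupy Section \ref{secEx}, on which nothing else depends.

\section{A convergence theorem for analytic capacity}
\label{secConv}

We begin with the meaning of hypothesis (iii).

\begin{definition}
For domains $\Omega_k$ containing $\infty$, we write $\Omega_k\to\Omega$ \textit{in the sense of Carath\'eodory} if, for every subsequence, $\Omega$ is the largest domain containing $\infty$ each of whose compact subsets lies in all but finitely many terms of the subsequence.
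\end{definition}

Convergence of maps into $\C_\infty$ refers to the spherical metric.

\begin{lemma}
\label{lemRiemann}
Let $K_k\subseteq K\subseteq\C$ be continua with more than one point and with connected complements $G_k$ and $G$ in $\C_\infty$. Suppose that $\dist(p,K_k)\to0$ for every $p\in\partial K$. Then, along a subsequence, there are conformal bijections $\psi_k:G_k\to G$ such that $\psi_k\to\id$ and $\psi_k^{-1}\to\id$ locally uniformly on $G$.
\end{lemma}

\begin{proof}
Let $\phi_k:G_k\to\D$ be a Riemann map with $\phi_k(\infty)=0$, and let $\sigma_k$ be its inverse. The function $s_k(w):=w\sigma_k(w)$ is holomorphic on $\D$, with $s_k(0)\neq0$, and $|s_k|\leq\max_K|z|$ by the maximum principle. Montel's theorem gives a subsequence along which $s_k\to s$ on $\D$ and $\phi_k\to\phi$ on $G$, locally uniformly. Since $\phi(\infty)=0$, we have $\phi(G)\subseteq\D$.

Given $p\in\partial K$, choose $p_k\in K_k$ tending to $p$. The functions $s_k(w)-p_kw$ have no zeros in $\D$, so by Hurwitz's theorem $s(w)-pw$ is either zero-free or identically zero. The second case can occur for at most one $p$, so the first occurs for some $p$. Hence $s(0)\neq0$, and the second case never occurs. Thus $\sigma(w):=s(w)/w$ has a pole at $0$ and omits $\partial K=\partial G$, which forces $\sigma(\D)\subseteq G$. Also $\sigma_k\to\sigma$ locally uniformly on $\D$.

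Letting $k\to\infty$ in $\sigma_k\circ\phi_k=\id$ and $\phi_k\circ\sigma_k=\id$, we find that $\phi:G\to\D$ and $\sigma:\D\to G$ are inverse to each other. Take $\psi_k:=\sigma\circ\phi_k$, whose inverse is $\sigma_k\circ\phi$.
\end{proof}

\begin{theorem}
\label{thmConv}
If compact sets $E_k\subseteq E$ satisfy hypotheses {\rm(ii)} and {\rm(iii)} of Theorem \ref{thmMain}, then $\gamma(E_k)\to\gamma(E)$.
\end{theorem}

\begin{proof}
We have $\gamma(E_k)\leq\gamma(E)$, and the hypotheses are inherited by subsequences. So it is enough to prove that $\limsup\gamma(E_k)\geq|f'(\infty)|$ for each $f\in H^\infty(\Omega)$ with $|f|\leq1$.

\medskip
\noindent\textit{Step 1: matching the components.}
Let $K^1,\dots,K^m$ be the components of $\C_\infty\setminus\Omega$, and put $K^j_k:=K^j\setminus\Omega_k$. For every $p\in\partial K^j\subseteq\partial\Omega$ we have $\dist(p,K^j_k)\to0$. Otherwise some disk $B$ centered at $p$ would lie in infinitely many $\Omega_k$. As $\Omega\subseteq\Omega_k$, so would the domain $\Omega\cup B$, contrary to (iii).

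For large $k$, the disjoint compact sets $K^1_k,\dots,K^m_k$ are therefore nonempty. Their union is $\C_\infty\setminus\Omega_k$, so by (ii) they are exactly its components. Each component of the complement of a domain has connected complement. Hence Lemma \ref{lemRiemann} applies to every $j$, and along a common subsequence we obtain conformal bijections
$$\psi^j_k:\C_\infty\setminus K^j_k\to\C_\infty\setminus K^j\qquad(j=1,\dots,m)$$
which, together with their inverses, tend to the identity locally uniformly off $K^j$.

\medskip
\noindent\textit{Step 2: gluing.}
Fix smooth functions $\chi_j:\C\to[0,1]$, with pairwise disjoint compact supports $S_j$, such that $\chi_j=1$ near $K^j$. For $i\neq j$, the maps $(\psi^j_k)^{-1}$ tend to the identity uniformly on $K^i$, so $(\psi^j_k)^{-1}(K^i)$ misses $S_j$ when $k$ is large. Then $\psi^j_k$ maps $S_j\cap\Omega_k$ into $\Omega$, and we may define a smooth function on $\Omega_k$ by
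$$g_k:=\Bigl(1-\sum_{j=1}^m\chi_j\Bigr)f+\sum_{j=1}^m\chi_j\cdot(f\circ\psi^j_k),$$
where a term is read as zero wherever its first factor vanishes. Being a convex combination of values of $f$, it satisfies $|g_k|\leq1$. It equals $f$ near $\infty$, and
$$h_k:=\dbar g_k=\sum_{j=1}^m(f\circ\psi^j_k-f)\,\dbar\chi_j .$$
This function is supported in the fixed compact set $T:=\bigcup_j\supp\dbar\chi_j\subseteq\Omega\cap\C$, and we extend it by zero to $\C$. Since $\psi^j_k\to\id$ uniformly on $T$, we have $\varepsilon_k:=\sup|h_k|\to0$.

\medskip
\noindent\textit{Step 3: correcting the error.}
With $dA$ denoting area measure, let
$$u_k(z):=\frac1\pi\int_T\frac{h_k(\xi)}{z-\xi}\,dA(\xi).$$
The Cauchy--Pompeiu formula gives $\dbar u_k=h_k$. Moreover $u_k$ is holomorphic near $\infty$, and both $\sup|u_k|$ and $|u_k'(\infty)|$ are at most $C\varepsilon_k$, where $C$ depends only on $T$. Consequently $g_k-u_k$ is holomorphic on $\Omega_k$ and bounded by $1+C\varepsilon_k$, so that
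$$\gamma(E_k)\geq\frac{|f'(\infty)|-C\varepsilon_k}{1+C\varepsilon_k}.$$
The right side tends to $|f'(\infty)|$, as required.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}
\label{secMain}

To keep the argument self-contained, we first recall the standard proof of Havinson's theorem; compare \cite[Chapter 2]{GAR}.

\begin{proof}[Proof of Theorem \ref{thmHav}]
Let $f$ be a competitor for $\gamma(A)$. Composing with an automorphism of $\D$, we may assume that $f(\infty)=0$ without decreasing $|f'(\infty)|$. Put $f=0$ on the bounded components of $\C\setminus A$. Choose cycles $\Gamma_n$ as in the definition of finite Painlev\'e length, lying within distance $1/n$ of $A$, and let $\mu_n$ be the measure $-(2\pi i)^{-1}f(\xi)\,d\xi$ on $\Gamma_n$. By Cauchy's formula,
$$\mathcal{C}_{\mu_n}(z)=\bigl(1-\operatorname{Ind}_{\Gamma_n}(z)\bigr)f(z)\qquad(z\notin A\cup\Gamma_n).$$
For fixed $z\notin A$ and large $n$, the right side is $f(z)$: either $f(z)=0$, or $z$ is joined to $\infty$ by a path that misses $A$, and hence misses $\Gamma_n$. The $\mu_n$ have total variation at most $l/2\pi$, so a subsequence converges weak-$*$ to a measure $\mu$ on $A$, and $\mathcal{C}_\mu=f$ off $A$. Therefore $|f'(\infty)|=|\mu(A)|\leq\gamma_c(A)$.
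\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By (i) and Theorem \ref{thmHav},
$$\gamma(E_k)=\gamma_c(E_k)\leq\gamma_c(E)\leq\gamma(E)$$
for every $k$. By Theorem \ref{thmConv}, the left side tends to $\gamma(E)$.
\end{proof}

\section{Proof of Theorem \ref{thmEx}}
\label{secEx}

As in \cite{SAM} and \cite{YOU}, the obstruction to a Cauchy representation will be a jump that is not integrable. We choose a set that can be exhausted by arcs, so that Theorem \ref{thmMain} applies directly. Two classical results are used in this section only.

The first is Carath\'eodory's prime end theorem \cite[Section 2.4]{POM}: under a Riemann map onto $\D$, the subdomains cut off by a null chain of crosscuts shrink to a point of $\partial\D$, and inequivalent chains give different points. The second is due to Ahlfors \cite{AHL} (see also \cite[Chapter 13]{BEL}): on a domain bounded by finitely many disjoint analytic Jordan curves, an Ahlfors function extends continuously to the closure and maps each boundary curve bijectively onto $\partial\D$.

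\begin{proof}
For $n\geq1$, let $V_n$ be the vertical segment $[1/n,\,1/n+i]$, and let $Q_n$ be the open rectangle between $V_n$ and $V_{n+1}$. Let $H_n$ be the top side of $Q_n$ if $n$ is odd, and its bottom side if $n$ is even. The square wave
$$K:=[0,i]\cup\bigcup_{n\geq1}(V_n\cup H_n)$$
is a continuum of area zero with connected complement. Let $D$ be a union of $m-1$ disjoint closed disks in $\{|z|>3\}$, and set
$$E:=K\cup D,\qquad E_k:=D\cup\bigcup_{n\leq k}(V_n\cup H_n).$$
Each $E_k$ consists of a polygonal arc and $m-1$ disks, so (i) and (ii) hold. The $E_k$ increase and their union is dense in $E$, which gives (iii). Hence $\gamma(E)=\gamma_c(E)$ by Theorem \ref{thmMain}.

Let $f$ be the Ahlfors function for $E$, and let $\phi:\C_\infty\setminus K\to\D$ be a Riemann map with $\phi(\infty)=0$. Consider the arcs
$$\{i+re^{it}:0<t<3\pi/2\}\quad\text{and}\quad\{re^{-it}:0<t<3\pi/2\},$$
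where $r<1/2$ is the midpoint of $[1/(n+1),1/n]$, with $n$ odd for the first family and even for the second. The two families are null chains of crosscuts of $\C_\infty\setminus K$. Each arc of the first cuts off from $\infty$ all but finitely many of the even $Q_n$, and each arc of the second does the same for the odd $Q_n$. The subdomains cut off by the first family are disjoint from those cut off by the second, so the chains are inequivalent. Thus the sets $\phi(Q_{2n})$ and $\phi(Q_{2n+1})$ shrink to two different points of $\partial\D$.

Now $f\circ\phi^{-1}$ is an Ahlfors function, with base point $0$, of the domain $\phi(\Omega)$, which is bounded by $m$ disjoint analytic curves. It therefore extends continuously and injectively to $\partial\D$. It follows that $f(Q_{2n})$ and $f(Q_{2n+1})$ shrink to two different points $a$ and $b$.

Suppose that $f=\mathcal{C}_\mu$ off $E$ for a complex measure $\mu$ on $E$. Let $V_n^\circ$ denote $V_n$ without its endpoints. Since $|f|\to1$ at $\partial\Omega$, the reflection principle shows that $f$ has continuous boundary values $f_+$ and $f_-$ on the two sides of $V_n^\circ$. Near $V_n^\circ$ we have $f=\mathcal{C}_\mu$ almost everywhere, so $\dbar f=-\pi\mu$ there in the sense of distributions. Green's formula then gives
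$$|\mu|(V_n^\circ)=\frac1{2\pi}\int_{V_n^\circ}|f_+-f_-|\,|d\xi|\longrightarrow\frac{|a-b|}{2\pi}>0\qquad(n\to\infty).$$
The segments $V_n^\circ$ are disjoint and $|\mu|$ is finite, so this is impossible.
\end{proof}

\begin{remark}
As observed in \cite{YOU}, the supremum defining $\gamma_c(E)$ cannot be attained for such a set: the Cauchy transform of an extremal measure would be a unimodular multiple of the Ahlfors function.
\end{remark}

\end{document}
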